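\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sC}{\mathsf{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\title{Fronts in Fermi-Pasta-Ulam-Tsingou chains with arbitrary damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herrmann, James and Matthies constructed traveling fronts in Fermi-Pasta-Ulam-Tsingou chains with very large linear damping. We prove that fronts exist for every positive damping constant, for a class of continuous forces that contains all Hertzian laws. We also prove uniqueness under explicit conditions that reach into the oscillatory regime. The damping needed for monotonicity is determined exactly for weak shocks and, in the worst case over all forces, asymptotically for strong shocks. Finally, we obtain the optimal rate of convergence to the continuum limit.
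\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the lattice
\begin{equation}\label{chain}
\ddot q_n=\Phi'(q_{n+1}-q_n)-\Phi'(q_n-q_{n-1})+\gamma(\dot q_{n+1}-2\dot q_n+\dot q_{n-1}),\qquad n\in\mathbb Z,
\end{equation}
in which neighboring unit masses are joined by a spring with potential $\Phi$ and a dashpot of strength $\gamma$. The guiding example is the Hertzian law $\Phi'(r)=\max(r,0)^\alpha$ with $\alpha>1$, where $\alpha=3/2$ describes touching spheres \cite{Nes01}.

Without damping, \eqref{chain} is the Fermi-Pasta-Ulam-Tsingou chain. It carries solitary waves \cite{FW94}. Fronts, that is, traveling waves whose strain has different limits at $\pm\infty$, then require a balance of areas that fails for strictly convex forces \cite{AP09,HR10}.

For $\gamma>0$ the dashpots absorb the excess energy. Simulations and long-wave expansions \cite{HKM95,HN07,AP09,Jam21} suggest that fronts exist however weak the damping is, and that they develop an oscillatory wake below a critical value of $\gamma$. The long-wave models are planar ODEs like the profile equation of KdV--Burgers shocks \cite{BS85}. For the lattice itself, the only existence theorem known to us is due to Herrmann, James and Matthies \cite[Theorem 1]{HJM25}. They assume that $\Phi\in\sC^{2,\beta}$ and that $\Phi'$ is increasing and strictly convex. For $\gamma$ above an unspecified threshold they obtain a monotone front with exponential tails. It is unique in a small neighborhood of a continuum profile, and its distance from that profile is $O(1/\gamma)$.

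We remove the restriction on $\gamma$ from the existence statement, together with smoothness and convexity. We then give explicit ranges of uniqueness among all fronts, locate the loss of monotonicity, and improve the error to $O(1/\gamma^2)$ for $\sC^3$ and Hertzian potentials. For the chain of spheres, in the normalization of Section \ref{sec:form}, a front exists for all $\gamma>0$. It is unique for $\gamma\ge0.3$, monotone for $\gamma\ge8$, and not monotone for $\gamma\le0.22$.

Several of our tools have a history. The total dissipation of a front was computed in \cite{AP09,Jam21}, and we use a local form of that identity. Degree arguments for traveling waves go back at least to \cite{BNS85}; a different topological approach to gradient-like nonlocal equations is developed in \cite{BB19}. The uniqueness proof matches leading tails, as in \cite{DK78}. It controls the remainder by a frequency condition of the type known from the circle criterion \cite{Zam66} and from inertial manifolds \cite{Mik91}. Monotonicity will follow from a Hardy inequality, which shows that two distinct profiles cannot meet.

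\subsection*{Outline of the paper:}
Section \ref{sec:form} contains the profile equation and the results, and Section \ref{sec:prel} the linear tools. Existence, uniqueness, monotonicity and the continuum limit are treated in Sections \ref{sec:ex}--\ref{sec:rate}. The estimates on symbols are proved last, in Section \ref{sec:symb}.

\section{Problem formulation}\label{sec:form}

\subsection{Integral equation for traveling waves}

Write $f=\Phi'$ and $q_{n+1}-q_n=R(n-ct)$. The speed is fixed by the Rankine--Hugoniot relation. After the renormalization of \cite[Section 2.3]{HJM25}, which replaces $\gamma$ by $\gamma/c$, we have $c=1$, the asymptotic states are $1$ and $0$, and both are fixed points of $f$. Two integrations lead to
\begin{equation}\label{tw}
R+\gamma\,\La*R'=\La*f(R),\qquad \La(x)=\max(1-|x|,0).
\end{equation}
A \emph{front} is a $\sC^1$ solution with $R(-\infty)=1$ and $R(+\infty)=0$. Uniqueness is always meant up to translation.

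With $\eps=1/\gamma$ and $\La_\eps=\eps^{-1}\La(\cdot/\eps)$, the profile $R_\eps=R(\cdot/\eps)$ solves the equation studied in \cite{HJM25},
\begin{equation}\label{tweps}
R_\eps+\La_\eps*R_\eps'=\La_\eps*f(R_\eps).
\end{equation}
We include $\eps=0$ by letting $\La_0$ be the Dirac mass, which gives the ODE $R_0+R_0'=f(R_0)$.

\subsection{Statement of the main results}

The force $f$ is continuous throughout. We use the chord conditions
\begin{itemize}
\item[(A1)] $f(0)=0$, $f(1)=1$, and $f(r)<r$ for $0<r<1$;
\item[(A2)] $f(r)>r$ for $r\notin[0,1]$, and $\liminf_{|r|\to\infty}(f(r)-r)>0$.
\end{itemize}
Both hold if $f$ is convex on $\R$, fixes $0$ and $1$, and is not affine on $[0,1]$. Put $A=\int_0^1(r-f(r))\,dr>0$. A bound on $f'$ is understood as a bound on all difference quotients.

\begin{theorem}[existence]\label{thm:ex}
Assume (A1) and (A2). For every $\gamma>0$ there is a front. Every front satisfies $\gamma\int_\R(R')^2=A$. If $f$ is differentiable at $0$ and $1$ with $f'(0)<1<f'(1)$, then every front converges exponentially as $x\to\pm\infty$.
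\end{theorem}

\begin{theorem}[uniqueness]\label{thm:un}
Let $f$ be convex on $\R$ and differentiable at $0$, and assume (A1). Let $I\supset[0,1]$ be an interval on which
\[
0\le f'\le2\pi\gamma\qquad\text{or}\qquad\tfrac12\le f'\le\tfrac32 .
\]
Then at most one front takes all its values in $I$. For $f(r)=\max(r,0)^{3/2}$ and $\gamma\ge3/10$ there is exactly one front.
\end{theorem}

\begin{theorem}[monotonicity]\label{thm:mon}
Assume (A1) and $\delta:=\sup_{[0,1]}|f'-1|<\infty$.
\begin{enumerate}
\item If $\gamma\ge8\max(1,\delta^2)$, there is a strictly decreasing front, and it is the only front with values in $[0,1]$.
\item For each $0<\theta<\sqrt\pi$ there is $\gamma_\theta$, independent of $f$, such that the same conclusion holds if $\gamma\ge\gamma_\theta$ and $\delta\le\theta\sqrt\gamma$. For $\theta>\sqrt\pi$ and every large $\gamma$, some convex nondecreasing $f$ with $\delta\le\theta\sqrt\gamma$ has no monotone front.
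\item There is an absolute constant $\delta_*>0$ with the following property. If $f$ is convex on $[0,1]$, $\delta\le\delta_*$ and $p_-=f'(1^-)$, then a monotone front exists if and only if
\[
\gamma\ge\gamma_c:=\min_{0<\la\le1}\frac1\la\Big(p_--\frac{\la^2}{4\sinh^2(\la/2)}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[continuum limit]\label{thm:rate}
Let $f\in\sC^1([0,1])$ satisfy (A1) and $f'(0)<1<f'(1)$. For small $\eps\ge0$ let $R_\eps$ be the decreasing front of \eqref{tweps} with $R_\eps(0)=\frac12$. If $(f\circ R_0)'\in\sH^s(\R)$ with $0\le s\le1$, then there are $c,C>0$ such that
\[
c\,\eps^2\le\|R_\eps-R_0\|_{\sH^1}\le C\eps^{1+s}\qquad\text{for all small }\eps .
\]
One can always take $s=0$. For $f\in\sC^2([0,1])$ and for all Hertzian laws one can take $s=1$.
\end{theorem}

\begin{remark*}
\begin{enumerate}
\item Take $f$ as in \cite{HJM25}, continued affinely outside $[0,1]$ as is done there, and let $p_+=f'(0)$, $p_-=f'(1)$. Then a front exists for all $\gamma>0$. It is unique among all fronts if $\gamma\ge p_-/(2\pi)$, and for every $\gamma>0$ if $p_+\ge\frac12$ and $p_-\le\frac32$.
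\item Expansion gives $\gamma_c=\sqrt{(p_--1)/3}\,\big(1+O(p_--1)\big)$, whose leading term is the long-wave prediction.
\item Three questions are left open: uniqueness outside the ranges above (for instance for spheres with $\gamma<0.3$), the exact monotonicity threshold at intermediate shock strength, and whether nonmonotone Hertzian fronts stay positive, so that no contact opens.
\end{enumerate}
\end{remark*}

\section{Preliminaries}\label{sec:prel}

\subsection{Setting}

We use the transform $\hat u(z)=\int_\R e^{-zx}u(x)\,dx$ and the functions
\[
D(z)=2\cosh z-2,\qquad g(z)=\frac1{\hat\La(z)}=\frac{z^2}{D(z)},\qquad h(z)=\gamma z+g(z).
\]
Note that $g(z)=1-z^2/12+O(z^4)$. For real $k$ we have $0<g(k)\le1\le g(ik)\le\infty$. For $z=\xi+ik$,
\begin{equation}\label{Did}
|D(z)|=D(\xi)+4\sin^2\tfrac k2,\qquad |D(z)|+\re D(z)=D(\xi)(1+\cos k).
\end{equation}

The difference of two solutions of \eqref{tw} satisfies
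\begin{equation}\label{lin}
w+\gamma\La'*w=\La*(pw),
\end{equation}
where $p(x)$ is a difference quotient of $f$. For constant $p$ the symbol of \eqref{lin} is
\[
L_p(z)=1+(\gamma z-p)\hat\La(z)=(h(z)-p)\hat\La(z).
\]
It is entire, has the same zeros as $h-p$, and tends to $1$ at infinity in every vertical strip.

We use the Paley--Wiener theorem \cite[Theorem IX.13]{RS75} in the following form. A function that is holomorphic and $O(1/|z|)$ in a strip $|\re z|<b'$ is the transform of a kernel $K$ with $e^{b|x|}K\in\sL^1\cap\sL^2$ for all $b<b'$. Such kernels and their derivatives act on bounded functions, and composition corresponds to multiplication of symbols.

If $p\ne1$, then $h-p$ has no zero on the imaginary axis. Hence $1/(h-p)$ is the transform of an exponentially decaying kernel $K_p$, and bounded solutions of \eqref{tw} satisfy
\begin{equation}\label{green}
R-r=K_p*\big(f(R)-r-p(R-r)\big),\qquad r\in\{0,1\}.
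\end{equation}

\subsection{Properties of the symbols}

The next two propositions are proved in Section \ref{sec:symb}.

\begin{proposition}[spectral gap]\label{prop:gap}
Let either $[p_1,p_2]=[0,2\pi\gamma]$ with $2\pi\gamma\ge1$, or $[p_1,p_2]=[\frac12,\frac32]$ with $\gamma\le\frac14$. Then there is $b>0$ such that
\begin{equation}\label{circle}
\inf_{\re z=-b}\Big|h(z)-\frac{p_1+p_2}2\Big|>\frac{p_2-p_1}2 .
\end{equation}
Moreover, for each $p\in[p_1,1)$ the function $h-p$ has exactly one zero in $-b\le\re z\le0$. This zero is simple and lies in $(-b,0)$.
\end{proposition}

\begin{proposition}[divided differences]\label{prop:dd}
Let $m_\la(z)=(h(z)-h(\la))/(z-\la)$.
\begin{enumerate}
\item If $\gamma\ge8$, then $|m_0|\ge\frac\gamma2-\frac15$ for $|\re z|\le\frac45\gamma^{-1/2}$.
\item If $0<\theta<\sqrt\pi$, there is $c>0$ such that $|m_0|\ge c\gamma$ for $|\re z|\le\theta\gamma^{-1/2}$ and all large $\gamma$.
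\item Given $\gamma_0>0$, there is $b>0$ such that $|m_0|\ge\gamma_0/2$ for $|\re z|\le b$ and $\gamma_0\le\gamma\le8$.
\item There are $\eta,\gamma_0\in(0,1)$ such that, if $\gamma\le\gamma_0$, $0<\beta\le\eta$ and $m_{-\eta}(\beta)>0$, then $|m_{-\eta}(z)|\ge m_{-\eta}(\beta)$ for $|\re z+\eta|\le\beta+\eta$.
\end{enumerate}
\end{proposition}

\subsection{Weighted estimates}

\begin{lemma}\label{lem:hardy}
Let $b>0$, $\omega(x)=1/\cosh(2bx)$ and $\|u\|_\omega^2=\int_\R\omega u^2$.
\begin{enumerate}
\item If $e^{b|x|}J\in\sL^1$ and $|\hat J|\le C$ on the lines $\re z=\pm b$, then $\|J*u\|_\omega\le C\|u\|_\omega$.
\item If $u\not\equiv0$, $u(0)=0$ and $\|u'\|_\omega<\infty$, then $\|u'\|_\omega>b\|u\|_\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Plancherel's theorem, convolution with $J(-\cdot)$ has norm at most $C$ on both spaces $\sL^2(e^{\pm2bx}dx)$, and hence on $\sL^2(\cosh(2bx)dx)$. Duality gives (1).

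The function $\varphi=\sinh(bx)$ satisfies $-(\omega\varphi')'=b^2\omega(1+2\omega)\varphi$. Expand $\int_0^X\omega(u'-u\varphi'/\varphi)^2\ge0$ and integrate by parts. The boundary term at $0$ vanishes because $u(x)^2=o(x)$, and the one at $X$ has the favorable sign. Thus $\int_0^X\omega(u')^2\ge b^2\int_0^X\omega(1+2\omega)u^2$. The negative half-line is symmetric, and (2) follows.
\end{proof}

\section{Existence of fronts using a degree argument}\label{sec:ex}

Here we work with \eqref{tweps} for $\eps\ge0$, omit the subscript of $R_\eps$, and assume (A1) and (A2).

\subsection{Dissipation and compactness}

\begin{lemma}\label{lem:energy}
A bounded continuous solution of \eqref{tweps} is the constant $0$, the constant $1$, or a front. Every front satisfies $\|R'\|_{\sL^2}^2=A$.
\end{lemma}

\begin{proof}
For $\eps>0$ we have $R'=\La_\eps'*f(R)-\La_\eps''*R$, where $\La_\eps''$ is a finite measure. So $R'$ is bounded and uniformly continuous, which is also clear for $\eps=0$. Put $F=f(R)-R'$, so that $R=\La_\eps*F$, and define
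\[
E(x)=\frac1{\eps^2}\iint_{s<x<t<s+\eps}F(s)F(t)\,ds\,dt-\int_0^{R(x)}f(r)\,dr .
\]
For $\eps=0$ the first term is replaced by $R(x)^2/2$. The derivative of the first term is $F\,(\La_\eps'*F)=FR'$, and therefore $E'=-(R')^2$.

Since $E$ is bounded, $R'\in\sL^2$, and so $R'\to0$ at $\pm\infty$. The equation now gives $f(R)-R\to0$. Hence $R$ has limits in $\{0,1\}$. At an end with limit $r$, the function $E$ tends to $r^2/2-\int_0^rf$. This equals $A$ for $r=1$ and $0$ for $r=0$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $f_j\to f$ locally uniformly. Suppose that all $f_j$ satisfy (A1) and (A2), with $f_j(r)-r\ge c>0$ for $|r|\ge r_1$. Let $\eps_j\to\eps\ge0$, and let $R_j$ be a front for $(f_j,\eps_j)$ with $R_j(0)=\frac12$. Then a subsequence converges uniformly on $\R$ to a front for $(f,\eps)$.
\end{lemma}

\begin{proof}
We have $\|R_j'\|_{\sL^2}^2=A_j\to A$ and $\|R_j-\La_{\eps_j}*R_j\|_{\sL^2}\le\eps_j\|R_j'\|_{\sL^2}$. Let $\chi$ be the uniform probability density on an interval of length $l$. Testing the equation with $\chi$ gives
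\[
\int_\R(\La_{\eps_j}*\chi)\big(f_j(R_j)-R_j\big)\le(1+\eps_j)\sqrt{A_j/l}.
\]
Fix $l$ so that the right side is less than $c$ for all $j$. Then every interval of length $l+2\eps_j$ contains a point where $|R_j|<r_1$. Together with the bound on $R_j'$, this shows that the $R_j$ are uniformly bounded and equicontinuous.

A subsequence converges locally uniformly to a bounded solution $R$ with $R(0)=\frac12$. By Lemma \ref{lem:energy} it is a front and $\|R'\|_{\sL^2}^2=A$. So the weak convergence $R_j'\rightharpoonup R'$ in $\sL^2$ is strong.

If $R_j\to R$ were not uniform, the intermediate value theorem would give, along a subsequence, points $|x_j|\to\infty$ with $R_j(x_j)=r\notin\{0,1\}$. By the strong convergence of $R_j'$, the translates $R_j(\cdot+x_j)$ would converge locally uniformly to the constant $r$. This constant is not a solution.
\end{proof}

\subsection{The homotopy}

Fix $\eps_*>0$. For $0\le\eps\le\eps_*$ put $G=g(i\eps k)$ and define a Fourier multiplier by
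\[
\hat J_\eps(ik)=\frac{ik}{G-1+ik}.
\]
It extends continuously to all $(\eps,k)$, with $|\hat J_\eps|\le1$ and $\hat J_0=1$. Since $G-1\le C\eps^2k^2$ for $\eps|k|\le\pi$, there is $C_*>0$ such that
\[
|\hat J_\eps(ik)-1|\le\min\big(1,(G-1)/|k|\big)\le C_*|k| .
\]
Let $\nu=1/(2C_*)$ and $X=\{w\in\sH^1(\R):w(0)=0\}$, and define
\[
\mathcal L_\eps:X\to\sL^2,\qquad\mathcal L_\eps w=w'+\nu J_\eps*(w\sgn x).
\]
The operator $\mathcal L_0$ is invertible, by integration outward from $0$, and $\|\mathcal L_0w\|_{\sL^2}^2=\|w'\|_{\sL^2}^2+\nu^2\|w\|_{\sL^2}^2$. Because $w(0)=0$, we have $(w\sgn x)'=w'\sgn x$. Thus $\|(\mathcal L_\eps-\mathcal L_0)w\|_{\sL^2}\le\frac12\|w'\|_{\sL^2}$, and every $\mathcal L_\eps$ is invertible. The family is norm continuous, since $\hat J_\eps(ik)/(1+|k|)$ depends continuously on $\eps$ in the supremum norm.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
\emph{Step 1: a special force.} Suppose that $f\in\sC^1$ and that, for some $\rho>0$,
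\begin{equation}\label{affine}
f(r)-r=-\nu r\ \text{ for }|r|\le\rho,\qquad f(r)-r=\nu(r-1)\ \text{ for }|r-1|\le\rho .
\end{equation}
Choose a smooth $\bar R$ with $\bar R=1$ for $x\le-1$, $\bar R=0$ for $x\ge1$, and $\bar R(0)=\frac12$. For $R=\bar R+w$ with $w\in X$, the Fourier transform turns \eqref{tweps} into $R'=J_\eps*(f(R)-R)$. Equivalently,
\begin{equation}\label{fix}
w=\mathcal L_\eps^{-1}\big(J_\eps*N(w)-\bar R'\big),\qquad N(w)=f(R)-R+\nu w\sgn x .
\end{equation}

By Lemma \ref{lem:comp}, the solutions of \eqref{fix} with $0\le\eps\le\eps_*$ are uniformly bounded, and there is $l\ge1$ such that they all satisfy $|w(x)|<\rho$ for $|x|\ge l$. For such $w$, \eqref{affine} shows that $N(w)$ is supported in $[-l,l]$. Then \eqref{fix} gives a uniform bound $\|w\|_{\sH^1}<M$. So all solutions lie in the open set
\[
\Omega=\{w\in X:\ \|w\|_{\sH^1}<M,\ |w(x)|<\rho\text{ for }|x|\ge l\}.
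\]
On $\overline\Omega$ the map $N$ factors continuously through the compact restriction $X\to\sC([-l,l])$. Hence the right side of \eqref{fix} is a compact homotopy without fixed points on $\partial\Omega$.

At $\eps=0$ there is exactly one fixed point, given by the ODE solution $R_0$ with $R_0(0)=\frac12$. It is nondegenerate, because $v'=(f'(R_0)-1)v$ and $v(0)=0$ force $v=0$. The Leray--Schauder degree is therefore $\pm1$. By homotopy invariance, \eqref{fix} has a solution at $\eps=\eps_*$.

\emph{Step 2: a general force.} Any $f$ with (A1) and (A2) is a uniform limit of $\sC^1$ functions $f_j$ that satisfy (A1), (A2) and \eqref{affine} with $\rho=\rho_j\to0$. Indeed, one modifies $f(r)-r$ near its two zeros and smooths it elsewhere without changing its sign. Lemma \ref{lem:comp} gives a front for $(f,\eps_*)$, and $\eps_*$ was arbitrary. The dissipation identity is Lemma \ref{lem:energy} after rescaling.

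\emph{Step 3: the tails.} Let $R$ be a front of \eqref{tw}, let $r$ be its limit at $\pm\infty$, and put $p=f'(r)$. Write \eqref{green} as $w=K_p*N$, where $N=o(w)$ at that end. Choose $\eta>0$ with $e^{\eta|x|}K_p\in\sL^1$, and let $\omega_j=\min(e^{\pm\eta x},j)$. Since $\omega_j(x)\le e^{\eta|x-y|}\omega_j(y)$,
\[
\|\omega_jw\|_\infty\le C\|\omega_jN\|_\infty\le\tfrac12\|\omega_jw\|_\infty+C'
\]
with $C'$ independent of $j$. Letting $j\to\infty$ proves exponential convergence.
\end{proof}

\section{Uniqueness of fronts}\label{sec:un}

\begin{proof}[Proof of Theorem \ref{thm:un}]
For $\gamma\ge\frac14$ the second slope condition implies the first, and the first forces $2\pi\gamma\ge1$. So Proposition \ref{prop:gap} applies with $p_1\le f'\le p_2$ on $I$. Let $p_+=f'(0)\in[p_1,1)$, and let $-\mu\in(-b,0)$ be the corresponding zero of $h-p_+$. Write $\|u\|_b=\|e^{bx}u\|_{\sL^2}$. Moving the inversion contour to $\re z=-b$ gives
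\[
K_{p_+}(x)=K^\flat(x)+\frac{e^{-\mu x}}{h'(-\mu)},\qquad e^{bx}K^\flat\in\sL^1\cap\sL^2,
\]
where $K^\flat$ has the transform $1/(h-p_+)$ on that line.

\emph{Choice of the translates.} Let $R_1,R_2$ be fronts with values in $I$. The functions $N_j=f(R_j)-p_+R_j$ are nonnegative by convexity, positive near $-\infty$, and tend to $0$ at $+\infty$. Hence
\[
y_j(x)=\int_{-\infty}^xe^{-\mu(x-t)}N_j(t)\,dt
\]
is positive and tends to $0$ at $+\infty$. So $y_1$ and $y_2$ take a common value at points arbitrarily far to the right.

Let $w=R_1-R_2$ and $f(R_1)-f(R_2)=pw$. Given $\eta>0$, we can translate the two fronts so that $y_1(0)=y_2(0)$ and $|p-p_+|\le\eta$ on $(0,\infty)$. The constants below do not depend on $\eta$ or on the translations.

\emph{The estimate.} Let $\sigma^\pm=(p-p_+)w\,1_{\pm x>0}$ and $M=\sup_{x>0}|w|$. By \eqref{green}, $w=v+e$ with $v=K_{p_+}*\sigma^-$ and $e=K_{p_+}*\sigma^+$. Clearly $\|e\|_\infty\le C\eta M$.

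The condition $y_1(0)=y_2(0)$ says that $\int e^{\mu t}\sigma^-(t)\,dt=0$. Thus $v=K^\flat*\sigma^-$ and $\|v\|_b<\infty$. Put $\bar p=(p_1+p_2)/2$, and let $p^\circ=p$ on $x<0$ and $p^\circ=p_+$ on $x>0$. On the line $\re z=-b$, the product $(h-\bar p)\hat v$ is the transform of
\[
(p^\circ-\bar p)v+(p-p_+)e\,1_{x<0}.
\]
Since $|p^\circ-\bar p|\le(p_2-p_1)/2$, Plancherel's theorem and \eqref{circle} give $\|v\|_b\le C\|e1_{x<0}\|_b\le C\|e\|_\infty$. Hence $\|\sigma^-\|_b\le C\|e\|_\infty$, and by the Cauchy--Schwarz inequality
\[
\sup_{x>0}|v|\le\|K^\flat\|_b\|\sigma^-\|_b\le C\|e\|_\infty .
\]
Altogether $M\le C\eta M$. For small $\eta$ we get $M=0$, then $e=0$, and finally $v=0$. So $R_1=R_2$.

\emph{The chain of spheres.} Here $A=1/10$. It suffices to show that every front takes its values in $I=\{f'\le2\pi\gamma\}$. Otherwise, after translation, $R$ has a maximum $R(0)=M$ with $P:=\frac32\sqrt M>2\pi\gamma>1.88$. Insert $f(R)\ge f(M)+P(R-M)$ into \eqref{tw} at $x=0$ and integrate by parts:
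\[
f(M)-M\le\int_{-1}^1\Big(\gamma\La(x)-\frac P2\La(x)^2\sgn x\Big)R'(x)\,dx .
\]
The two kernels are orthogonal, and $\|R'\|_{\sL^2}^2=1/(10\gamma)$. Therefore
\[
(f(M)-M)^2\le\frac\gamma{15}+\frac{P^2}{100\gamma}<\frac{P}{30\pi}+\frac{P^2}{30}<\frac{P^2}{25}.
\]
This means $M-\sqrt M<0.3$, which contradicts $\sqrt M=2P/3>1.25$.
\end{proof}

\section{Monotonicity and critical damping}\label{sec:mon}

\subsection{Solutions without zeros}

\begin{lemma}\label{lem:zero}
Let $w$ be a bounded continuous solution of \eqref{lin} that vanishes at some point. Then $w\equiv0$ in each of the following cases.
\begin{enumerate}
\item There are $\la\in\R$, $b>|\la|$ and $\kappa>0$ such that $|m_\la|\ge\kappa$ for $|\re z-\la|\le b$, and $|p-h(\la)|\le b\kappa$.
\item $|p-1|\le\theta\sqrt\gamma$, where $\theta<\sqrt\pi$ and $\gamma\ge\gamma_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $w(0)=0$.

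(1) Put $\sigma=(p-h(\la))w$, so that $L_{h(\la)}(\partial)w=\La*\sigma$. The function $(z-\la)/L_{h(\la)}(z)$ is holomorphic and $O(1+|z|)$ in a slightly larger strip, which contains the imaginary axis. Applying this multiplier gives
\[
w'-\la w=J*\sigma,\qquad\hat J=1/m_\la .
\]
Let $u=e^{-\la x}w$. Then $\|u\|_\omega<\infty$ because $b>|\la|$, and Lemma \ref{lem:hardy}(1) yields
\[
\|u'\|_\omega\le\kappa^{-1}\|e^{-\la x}\sigma\|_\omega\le b\|u\|_\omega .
\]
By Lemma \ref{lem:hardy}(2), $u\equiv0$.

(2) Fix $\theta<\theta'<\sqrt\pi$ and take $b=\theta'/\sqrt\gamma$, $\la=0$. As before, $w'=J*\sigma$. Write $\hat J=1/\gamma+z\hat B$, where
\[
\hat B=\frac{\gamma-m_0}{\gamma z\,m_0}=\frac{1-g}{\gamma z^2m_0}.
\]
Proposition \ref{prop:dd}(2) gives $|\hat B|\le C\gamma^{-1}(1+|z|)^{-1}$ for $|\re z|\le b$; use the first expression for $|z|\ge1$ and the second for $|z|\le1$. Thus $\|B*\sigma\|_\omega\le C\gamma^{-1}\|\sigma\|_\omega$. By the Cauchy--Schwarz inequality and Plancherel's theorem, the same bound holds for $|(B*\sigma)(0)|$.

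Now $Y=w-B*\sigma$ satisfies $Y'=\sigma/\gamma$ and $Y(0)=-(B*\sigma)(0)$. Apply Lemma \ref{lem:hardy}(2) to $Y-Y(0)$ and note that $\|1\|_\omega\le C\gamma^{1/4}$. This gives
\[
\|w\|_\omega\le\Big(\frac1{\gamma b}+C\gamma^{-3/4}\Big)\|\sigma\|_\omega\le\Big(\frac\theta{\theta'}+C\gamma^{-1/4}\Big)\|w\|_\omega .
\]
So $w\equiv0$ for large $\gamma$.
\end{proof}

\begin{proof}[Proof of the sufficient conditions in Theorem \ref{thm:mon}]
Continue $f|_{[0,1]}$ affinely, with slope $\inf f'<1$ on the left and $\sup f'>1$ on the right. Theorem \ref{thm:ex} provides a front $R$. Suppose that Lemma \ref{lem:zero} applies to all $p$ with values in $[\inf f',\sup f']$. For $t\neq0$ the difference $R(\cdot+t)-R$ is not identically zero, so it has no zero. Hence $R$ is injective, and therefore strictly decreasing with values in $(0,1)$. Two fronts with value $\frac12$ at $0$ coincide, by the same lemma. It remains to check its hypotheses.

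For (1), take $\la=0$ and use Proposition \ref{prop:dd}(1), which gives $b\kappa\ge0.38\sqrt\gamma\ge\delta$. The first part of (2) is case (2) of the lemma.

For (3), take $\eta,\gamma_0$ from Proposition \ref{prop:dd}(4). If $\delta_*$ is small, the range $\gamma\ge\gamma_0$ is covered by part (1) and Proposition \ref{prop:dd}(3). Let $\gamma_c\le\gamma\le\gamma_0$, and let $\beta$ be a minimizer in the definition of $\gamma_c$, so that $h(\beta)\ge p_-$. As $\delta\to0$ we have $\gamma_c\to0$ and $\beta\to0$. For small $\delta_*$ we thus have $\beta\le\eta$ and $h(-\eta)\le g(\eta)\le1-\delta_*$. Consequently
\[
0\le f'-h(-\eta)\le h(\beta)-h(-\eta)=(\beta+\eta)\,m_{-\eta}(\beta).
\]
Case (1) of the lemma applies with $\la=-\eta$, $b=\beta+\eta$ and $\kappa=m_{-\eta}(\beta)$.
\end{proof}

\subsection{Obstructions to monotonicity}

\begin{lemma}\label{lem:nec}
Let $f$ satisfy (A1) and be convex and Lipschitz on $[0,1]$. Let $\la_0$ be the smallest positive zero of $h-p_-$, where $p_-=f'(1^-)$. Suppose that $R$ is a monotone front, and put $S=-R'$. Then $\hat S(\la)<\infty$ for $0\le\la<\la_0$, and $h$ is nondecreasing on $[0,\la_0]$.
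\end{lemma}

\begin{proof}
The probability density $S$ solves \eqref{lin} with $p=f'(R)$, which is nonincreasing and tends to $p_-$ at $-\infty$. Fix $\la_*<\la_0$ and suppose that $\hat S(\la)<\infty$ for some $\la\in[0,\la_*]$. The weights $\omega_j=e^{-\la x}\min(e^{-\eta x},j)$ satisfy $\omega_j(x+t)=\omega_j(x)e^{-\la t}(1+O(\eta))$ for $|t|\le1$. Testing \eqref{lin} with $\omega_j$ gives
\[
\int_\R S\,\omega_j\,\big(p-h(\la)+O(\eta)\big)=0,
\]
with an error that is uniform in $j$ and $\la$.

For a small $\eta>0$ independent of $\la$, the bracket has a positive lower bound on a left half-line. On the complementary half-line, $\int S\omega_j$ is bounded in $j$. Letting $j\to\infty$ gives $\hat S(\la+\eta)<\infty$. Starting from $\la=0$, we pass $\la_*$ in finitely many steps.

For $0\le\la<\la_0$, transforming \eqref{lin} shows that $h(\la)$ is the mean of $p$ under the probability density $e^{-\la x}S/\hat S(\la)$. Its derivative in $\la$ is minus the covariance of $p(x)$ and $x$. This is nonnegative because $p$ is nonincreasing.
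\end{proof}

For spheres with $\gamma\le0.22$ we have $h\le1+2\gamma<\frac32$ on $[0,2]$, while $h'(2)<\gamma-0.226<0$. So no front is monotone, as claimed in the introduction.

\begin{proof}[Proof of the remaining parts of Theorem \ref{thm:mon}]
In (3), let $\gamma<\gamma_c$. Then $h<p_-$ on $[0,1]$, so $\la_0>1$. For small $\delta_*$ we also have $h'(1)<\gamma_c+g'(1)<0$. Lemma \ref{lem:nec} excludes a monotone front.

In (2), let $\theta>\sqrt\pi$, $P=\theta\sqrt\gamma$ and $f(r)=\max(0,1+P(r-1))$. As $\gamma\to\infty$,
\[
\gamma^{-1}\big(h(2\pi i+\zeta\gamma^{-1/2})-P\big)\to2\pi i-4\pi^2\zeta^{-2}
\]
locally uniformly in $\zeta\ne0$. The limit vanishes at $\zeta=\sqrt\pi(1-i)$. By Hurwitz's theorem, $h-P$ has a zero $\la_1$ with $\re\la_1\sim\sqrt{\pi/\gamma}$. Since $\la_0\ge(P-1)/\gamma$, we have $0<\re\la_1<\la_0$ for large $\gamma$.

Suppose that $R$ is a monotone front, translated so that $R(0)=1-1/P$. Then $S=-R'$ solves \eqref{lin} with $p=P1_{x<0}$. By Lemma \ref{lem:nec} we may transform this equation at $\la_1$, which yields $\int_0^\infty e^{-\la_1y}S(y)\,dy=0$. Hence
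\[
w(x)=-\int_x^\infty e^{\la_1(x-y)}S(y)\,dy
\]
lies in $\sH^1$ and satisfies $w(0)=0$. It follows that $(\partial-\la_1)w=S$ and $(\partial-\la_1)(pw)=pS$. Since $\partial-\la_1$ is injective on $\sL^2$, the function $w$ also solves \eqref{lin}. That is, $w=\La*u$ with $u=pw-\gamma w'$. As $\La'$ is real and odd,
\[
0=\re\int_\R u\,\overline{w'}=\tfrac P2|w(0)|^2-\gamma\|w'\|_{\sL^2}^2 .
\]
So $w=0$ and $S=0$, a contradiction.
\end{proof}

By Lemma \ref{lem:comp}, all forces with (A1) that are uniformly close to this example on $[0,1]$ also lack a monotone front. The constant $\sqrt\pi$ is therefore optimal among smooth strictly convex forces as well.

\section{Optimal rate in the continuum limit}\label{sec:rate}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Continue $f$ affinely to a $\sC^1$ function. Equation \eqref{tweps} reads $R_\eps=a_\eps*f(R_\eps)$, where $\hat a_\eps(ik)=1/(G+ik)$ and $G=g(i\eps k)$. The difference
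\[
d_\eps(k)=\hat a_\eps(ik)-\hat a_0(ik)=\frac{1-G}{(G+ik)(1+ik)}
\]
is at most $C\eps^2k^2/(1+k^2)$ in modulus for $\eps|k|\le\pi$, and at most $1/|k|$ otherwise. Therefore
\[
|d_\eps|\le C\eps^{1+s}|k|(1+|k|)^{s-1},\qquad\|d_\eps\|_\infty+\|d_\eps\|_{\sL^2}\le C\sqrt\eps .
\]
The first bound shows that $Q=(a_\eps-a_0)*f(R_0)$ satisfies $\|Q\|_{\sH^1}\le C\eps^{1+s}\|(f\circ R_0)'\|_{\sH^s}$.

The difference $w=R_\eps-R_0$ decays exponentially and solves
\begin{equation}\label{diff}
w=a_\eps*(pw)+Q,\qquad w(0)=0,
\end{equation}
with a uniformly bounded $p$. By Lemma \ref{lem:comp}, $R_\eps\to R_0$ uniformly. So there are $c,l>0$, independent of small $\eps$, such that $p\ge1+c$ for $x\le-l$ and $p\le1-c$ for $x\ge l$.

Put $v=a_0*(pw)$ and $e=w-v=(a_\eps-a_0)*(pw)+Q$. Then $v'=(p-1)v+pe$ and $v(0)=-e(0)$. Variation of constants from $0$ gives
\[
\|w\|_{\sL^2}\le C\big(\|e\|_{\sL^2}+|e(0)|\big)\le C\big(\sqrt\eps\,\|w\|_{\sL^2}+\|Q\|_{\sH^1}\big).
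\]
We absorb the first term on the right. Since $|\hat a_\eps(ik)|\le1/|1+ik|$, equation \eqref{diff} then yields the upper bound in $\sH^1$.

Conversely, \eqref{diff} gives $\|Q\|_{\sL^2}\le C\|w\|_{\sL^2}$. Pointwise, $\eps^{-2}d_\eps\to-k^2/(12(1+ik)^2)$. By Fatou's lemma $\liminf\eps^{-2}\|Q\|_{\sL^2}>0$, which is the lower bound.

Finally, $(f\circ R_0)'$ is bounded by $C|R_0'|\in\sL^2$. So is $(f\circ R_0)''$ whenever $f''(R_0)R_0'$ is bounded. This holds for $f\in\sC^2([0,1])$, and for Hertzian laws because $|R_0'|\le R_0$.
\end{proof}

\section{Proofs of the estimates on the symbols}\label{sec:symb}

By conjugation it suffices to consider $\im z\ge0$. Put $\tau=\frac14-\frac1{\pi^2}<0.149$. The expansion $1/D(z)=\sum_{n\in\mathbb Z}(z-2\pi in)^{-2}$ gives
\begin{equation}\label{elem}
\frac1{b^2}-\frac1{D(b)}\le\frac1{12}\quad(b>0),\qquad\frac1{4\sin^2(k/2)}-\frac1{k^2}\le\tau\quad(0<k\le\pi).
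\end{equation}

\begin{lemma}\label{lem:polar}
Let $0<b\le5$, $z=-b+ik$ and $\ell=\coth(b/2)-2/b$. Write $g(z)=g(b)\varrho e^{i\varphi}$ with $\varrho>0$ and
\begin{equation}\label{phase}
\varphi(k)=k-2\arctan(k/b)-2\arg(1-e^z).
\end{equation}
Then $\varphi$ is strictly increasing, and $\ell k\le\varphi<\pi$ for $0\le k\le\pi$. If $0\le k\le\pi$ and $\re g(z)>g(b)$, then
\begin{equation}\label{low}
\re g(z)-g(b)\le g(b)\big(\tau-\tfrac12\ell^2\big)k^2,\qquad\im g(z)\ge g(b)\,\ell k .
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{phase} comes from $g(z)=z^2e^z/(1-e^z)^2$, and it shows that $\varphi(\pi)<\pi$. Moreover,
\[
\varphi'(k)=\re\frac{g'(z)}{g(z)}=\sum_{n\ne0}\frac{2b}{b^2+(k-2\pi n)^2}>0,\qquad\varphi'(0)=\ell .
\]
The function $t\mapsto2b/(b^2+t^2)$ is convex for $t\ge\pi$. Pairing $n$ with $-n$ gives $\varphi'\ge\ell$ on $[0,\pi]$. With $t=4\sin^2(k/2)$, \eqref{Did} and \eqref{elem} give
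\[
\varrho-1=\frac{k^2(D(b)/b^2-1)+(k^2-t)}{D(b)+t}\le k^2\,\frac{D(b)/12+\tau t}{D(b)+t}\le\tau k^2 .
\]
If $\varrho\cos\varphi>1$, then $\varphi<\pi/2$ and $\varrho\sin\varphi\ge\tan\varphi\ge\ell k$. The first inequality in \eqref{low} follows from $\cos\varphi\le(1+\varphi^2/2)^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Suppose that \eqref{circle} holds. Then $L_p$ has no zero on the boundary of the strip for $p\in[p_1,1)$. By the argument principle, the number of its zeros in the strip does not depend on $p$. A unique zero is real by symmetry. So in each case we prove \eqref{circle} and count the zeros for one value of $p$.

\emph{Case $[p_1,p_2]=[0,2\pi\gamma]$.} The function $h$ increases on $(-\infty,0]$ and has a simple zero $-\mu$, where $\gamma=\mu/D(\mu)$. Since $2\pi\gamma\ge1$, we have $\mu<3.5$ and $T:=\mu\coth(\mu/2)<4$. With $\psi(z)=z+\gamma D(z)$,
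\[
L_0=\frac\psi z,\qquad\frac\gamma h=\frac1z-\frac1\psi .
\]
For $0<\beta\le\mu$ we have $\re\psi(-\beta+ik)=\psi(-\beta)-2\gamma\cosh\beta\,(1-\cos k)$. This is negative unless $\beta=\mu$ and $k\in2\pi\mathbb Z$, and then $\im\psi=k$. Hence $-\mu$ is the only zero of $h$ in $-\mu\le\re z\le0$, and also in a slightly wider strip.

Let $z=-\mu+ik$. If $0<k\le\pi$ and $\re h(z)>0$, then \eqref{low} applies. Since $g(\mu)=\gamma\mu$ and $\mu\ell=T-2$, it gives
\[
\re\frac\gamma h\le\frac{\gamma\re h}{(\im h)^2}\le\frac{\tau\mu}{(T-1)^2}\le\tau<\frac1{2\pi}.
\]
Here we used $T^2=\mu^2+4g(\mu)\ge4+\frac23\mu^2\ge(1+\sqrt\mu)^2$, which follows from \eqref{elem}. If $k\ge\pi$, then $\im\psi=k-T\sin k\ge\pi$. This is clear for $k\le2\pi$, and for $k\ge2\pi$ it follows from $k\ge2\pi+\sin k$ and $T<4$. Hence
\[
\re\frac\gamma h<\frac1{2\im\psi}\le\frac1{2\pi}.
\]
As $1/h\to0$ at infinity, the supremum of $\re(1/h)$ over $k\ne0$ is less than $1/p_2$.

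Write $1/h=c_0/(z+\mu)+M(z)$ with $c_0=1/h'(-\mu)>0$. The function $M$ is uniformly continuous near the line $\re z=-\mu$. The pole term has zero real part on this line and negative real part to its left. So for $b$ slightly larger than $\mu$, the function $1/h$ is bounded on $\re z=-b$ and $\sup\re(1/h)<1/p_2$ there. Now \eqref{circle} follows from
\[
|h-p_2/2|^2-p_2^2/4=|h|^2\big(1-p_2\re(1/h)\big).
\]

\emph{Case $[p_1,p_2]=[\frac12,\frac32]$.} Take $b=3$, so that $0.496<g(3)<\frac12$ and $\ell>0.438$. We show that $|h-1|>\frac12$ on $\re z=-3$ for all $0\le\gamma\le\frac14$. This suffices for \eqref{circle}, because $|h|\to\infty$.

Suppose that $k\le\pi$ and $|h-1|\le\frac12$. Then $\re g\ge\re h\ge\frac12>g(3)$, so $k>0$, and
\[
g(3)^2\ell^2k^2\le(\im h)^2\le\re h-\tfrac12\le g(3)\big(\tau-\tfrac12\ell^2\big)k^2
\]
by \eqref{low}. This is impossible, since $(g(3)+\frac12)\ell^2>0.19>\tau$.

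For $\pi\le k\le6.9$, Lemma \ref{lem:polar} gives
\[
1<\ell\pi\le\varphi\le6.9-2\arctan2.3+2\arcsin e^{-3}<\tfrac{3\pi}2 .
\]
If $\varphi\le\pi$, then $g$, $\gamma z$ and their sum lie in the sector $1\le\arg\le\pi$. If $\varphi\ge\pi$, then $\re h\le0$. Either way $|h-1|>\frac12$.

For $k\ge6.9$ we have $|D(z)|=2\cosh3-2\cos k\le2k+4.8$, and hence
\[
|h-1|\ge\frac{9+k^2}{2k+4.8}-\frac14\sqrt{49+k^2}.
\]
The right side exceeds $0.58$ at $k=6.9$ and increases from there on.

This argument also lets us deform $\gamma$ to $0$ in the count of zeros, so we consider $g-\frac12$. It has one real zero in the strip, and that zero is simple. A zero with $k>0$ would need $\varphi\ge2\pi$, and thus $k>2\pi$ by \eqref{phase}. But then $|g|\ge4\pi^2/(D(3)+4)>1$. So there are no other zeros.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dd}]
Note that $m_0=\gamma+(g-1)/z=\gamma+z/D-1/z$.

(1) The Taylor coefficients of $t\mapsto g(it)$ are nonnegative. For $|z|\le5$ this gives $|(g(z)-1)/z|\le(g(5i)-1)/5<4$, and so $|m_0|\ge\gamma/2$.

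For $|z|\ge5$ it suffices to show that $|\gamma+z/D|\ge\gamma/2$. Otherwise $|D|>10/(3\gamma)$, and $\arg D$ differs from $\arg(-z)$ by less than $\pi/6$. As $\arg(-z)$ is within $0.06$ of $\pm\pi/2$, we obtain $\re D\ge-0.56|D|$. With $b=\frac45\gamma^{-1/2}$, \eqref{Did} gives the contradiction
\[
1.4/\gamma<|D|+\re D\le2D(b)<1.3/\gamma .
\]

(2) Otherwise there are $\gamma_j\to\infty$ and points $z_j$ in the corresponding strips with $m_0(z_j)/\gamma_j\to0$. Since $(g-1)/z$ is holomorphic for $|z|<2\pi$, we have $\liminf|z_j|\ge2\pi$. Then $D(z_j)=-(1+o(1))z_j/\gamma_j$, and \eqref{Did} gives $(1+o(1))|z_j|\le2\theta^2+o(1)$. This contradicts $\theta^2<\pi$.

(3) On the imaginary axis, $(g-1)/z$ is purely imaginary or infinite, so $|m_0|\ge\gamma$ there. Moreover $|m_0|\to\infty$ as $|\im z|\to\infty$, uniformly for $|\re z|\le1$ and $\gamma\le8$. The claim follows by compactness.

(4) Write $m=m_{-\eta}$ and $m_*=m(\beta)$. We have $m'(z)=\int_0^1t\,g''(-\eta+t(z+\eta))\,dt$ and $g''(0)=-\frac16$. So there is $\rho\in(0,1)$ such that $\re m'\le-\frac1{13}$ and $|m''|\le C$ on the square $|\re z|,|\im z|\le\rho$, whenever $\eta\le\rho/3$. Also $m_*\le\gamma+C\eta$.

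Let $z=\xi+ik$ lie in the given strip, so that $-3\eta\le\xi\le\beta$. If $|k|\le\rho$, then $|\im m|\ge|k|/13$ and $\re m\ge m(\xi)-Ck^2\ge m_*-Ck^2$. Hence
\[
|m|^2\ge m_*^2+\big(\tfrac1{169}-2Cm_*\big)k^2\ge m_*^2
\]
when $\eta$ and $\gamma_0$ are small.

If $|k|\ge\rho$ and $\eta$ is small, \eqref{Did} gives
\[
|g(z)|\ge\frac{k^2}{D(3\eta)+4\sin^2(k/2)}\ge1+ck^2,
\]
where $c>0$ depends only on $\rho$. Since $g(\eta)\le1$ and $|z+\eta|\le2|k|$, we conclude that $|m|\ge c\rho/2-\gamma\ge m_*$ for small $\eta$ and $\gamma_0$.
\end{proof}

\end{document}
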